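\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unimodal steady states at large Reynolds numbers]{Existence and stability of unimodal steady states of the forced Proudman--Johnson equation at all large Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the periodic Proudman--Johnson equation with viscosity $\nu$ and an external force. It governs a class of exact solutions of the two-dimensional Navier--Stokes equations. Kim and Okamoto conjectured from numerical experiments that, whatever the force, a solution with a single large-scale cell pattern exists once the Reynolds number is large. We prove this for the Proudman--Johnson equation: for every nonzero smooth force and every small $\nu$, there is a steady state with exactly one maximum and one minimum. It lies within $O(\nu)$ of a function $\mu\sin(x-\theta)$, whose amplitude and phase are selected by a holomorphic function built from the force. Under a nondegeneracy condition it is asymptotically stable, with a basin that does not shrink as $\nu\to0$. For the force $\sin kx$, each datum in an open and dense set converges, for small $\nu$, to a translate of a steady state close to $k\sin x$. The main tool is a weighted energy for the linearized inviscid equation which is also dissipated by the viscosity.
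\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The forced Proudman--Johnson equation}

Let $\T=\R/2\pi\mathbb Z$, and let $\av{\cdot}$ denote the mean over $\T$. We study
\begin{equation}\label{PJ}
f_{txx}+ff_{xxx}-f_xf_{xx}=\nu\,(f_{xxxx}-g),\qquad \av f=0,\qquad x\in\T.
\end{equation}
Here $\nu$ is the inverse of the Reynolds number, and the force $g\in C^\infty(\T)$ has zero mean. Write $\Pi w=w-\av w$, and let $\partial^{-1}$ be the mean-free primitive. An equivalent form of \eqref{PJ} is
\begin{equation}\label{PJ2}
f_t=-ff_x+2\partial^{-1}\Pi(f_x^2)+\nu\,(f_{xx}-G),\qquad G=\partial^{-2}g .
\end{equation}
If $f$ is a solution, the stagnation-point flow $(f,-x_2f_x)$ solves the Navier--Stokes equations for $(x,x_2)\in\T\times\R$, with viscosity $\nu$ and body force $(0,\nu x_2\partial^{-1}g)$. This reduction is classical \cite{PJ,CISY}. Global existence for the unforced viscous equation was proved in \cite{CO}.

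For the Kolmogorov-type force $g=\sin kx$, the laminar flow $k^{-4}\sin kx$ is a steady state for every $\nu$. It has $k$ maxima per period. We are interested in steady states that ignore the scale of the force. We call a smooth function on $\T$ \emph{unimodal} if it has exactly two critical points, both nondegenerate.

\subsection{The unimodality conjecture and related work}

Kim and Okamoto \cite{KO10,KO15} computed two-dimensional Navier--Stokes flows driven by oscillatory forces. At large Reynolds numbers they always found a solution with the simplest possible streamline pattern. They conjectured that such a solution exists for any force; see also \cite{KMO}. This is a counterpart, for coherent solutions, of the formation of large vortices in two-dimensional turbulence.

They studied the same question for \eqref{PJ} and its generalizations in \cite{KO13,KO14}. There, computations and formal expansions point to unimodal steady states that approach a multiple of $\sin x$ as $\nu\to0$. Miyaji and Okamoto \cite{MO} proved by interval arithmetic that unimodal steady states of \eqref{PJ} exist for particular forces and Reynolds numbers. To our knowledge, their existence for all large Reynolds numbers was open, even for $g=\sin 2x$. For recent results on steady Kolmogorov flows on nearly square two-dimensional tori, see \cite{CFGLL}.

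For $\nu=0$, all the functions $\mu\sin(x-\theta)$ are steady states. Sarria and Saxton \cite{SS} solved the inviscid equation along characteristics and described the large-time behavior along them. Collot, Prange and Tan \cite{CPT} proved the asymptotic stability of the family $\mu\sin x$, $\mu>0$, on an interval, and showed that the limiting amplitude is the initial value of $-f_{xxx}$ at the maximum of $f_x$. We use their technique of combining modulation in a frame carried by a characteristic with a weighted damping estimate. For the De Gregorio equation, the tridiagonal Fourier structure of the linearized operator was exploited by Jia, Stewart and \v Sver\'ak \cite{JSS}, and an exact weighted damping identity was found by Lei, Liu and Ren \cite{LLR}. Our linear estimate is in the spirit of these two papers. The weighted norms in \cite{CPT,JSS,LLR} require the perturbation to vanish at the repelling stagnation point, a property that diffusion does not preserve. Ours requires no such condition.

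\subsection{Existence of unimodal steady states for every force}

Let $\Lambda$ be the Fourier multiplier $|n|$. Our first result settles the conjecture for \eqref{PJ}.

\begin{thm}\label{T1}
Let $g\in C^\infty(\T)$ have zero mean, with $g\not\equiv0$. There exist $\nu_0,C>0$ such that for every $\nu\in(0,\nu_0]$, Equation \eqref{PJ} has a smooth steady state $f_\nu$ for which $f_\nu$, $f_\nu'$ and $f_\nu''$ are unimodal. Moreover, for some $\mu_\nu\in[1/C,C]$ and $\theta_\nu\in\T$,
\begin{equation}\label{T1est}
\|f_\nu-\mu_\nu\sin(\cdot-\theta_\nu)\|_{H^3}+|\mu_\nu-g'(\theta_\nu)|+|\Lambda g(\theta_\nu)|\le C\nu .
\end{equation}
Conversely, if a sequence of steady states with $\nu\downarrow0$ converges in $H^4$ to $\mu\sin(\cdot-\theta)$ with $\mu>0$, then
\begin{equation}\label{select}
\Lambda g(\theta)=0,\qquad \mu=g'(\theta).
\end{equation}
\end{thm}

The conditions \eqref{select} characterize the equilibria of the \emph{reduced system}
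\begin{equation}\label{red}
\frac{d}{d\tau}(\mu,\theta)=V(\mu,\theta):=\Big(g'(\theta)-\mu,\ -\frac{\Lambda g(\theta)}{\mu}\Big),\qquad \mu>0 .
\end{equation}
We show in Proposition \ref{P-track} that \eqref{red} governs the amplitude and the phase in the slow time $\tau=\nu t$.

\subsection{Stability and convergence from large data}

We say that $\bar\theta$ is a \emph{stable phase} if
\[
\Lambda g(\bar\theta)=0,\qquad \Lambda g'(\bar\theta)>0,\qquad \bar\mu:=g'(\bar\theta)>0 .
\]
We then denote by $I(\bar\theta)$ the largest open interval around $\bar\theta$ that contains no other zero of $\Lambda g$.

A smooth mean-free datum $f_0$ is \emph{admissible} if $f_0'$ attains its maximum at a single point $x_0\in\T$ and $\mu_0:=-f_0'''(x_0)>0$. No smallness is required. By Proposition \ref{P-inv}, the inviscid solution with datum $f_0$ converges to $\mu_0\sin(\cdot-\theta_\infty)$, for some phase $\theta_\infty=\theta_\infty(f_0)$.

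\begin{thm}\label{T2}
Let $\bar\theta$ be a stable phase. There exist $\nu_0,\eta,c,C>0$ such that for $\nu\in(0,\nu_0]$, Equation \eqref{PJ} has a steady state $f_\nu$ with $f_\nu,f_\nu',f_\nu''$ unimodal and
\[
\|f_\nu-\bar\mu\sin(\cdot-\bar\theta)\|_{H^3}\le C\nu,\qquad
\|f_\nu-\bar\mu\sin(\cdot-\bar\theta)\|_{H^4}\le C\sqrt\nu ,
\]
which has the following properties.
\begin{enumerate}
\item[(i)] Every solution with $\|f(0)-\bar\mu\sin(\cdot-\bar\theta)\|_{H^4}\le\eta$ is global and satisfies
\[
\|f(t)-f_\nu\|_{H^3}\le Ce^{-c\nu t}\|f(0)-f_\nu\|_{H^4}.
\]
In particular, there is no other steady state in this ball.
\item[(ii)] Let $f_0$ be admissible, with $\theta_\infty(f_0)\in I(\bar\theta)$ modulo $2\pi$. There exist $\nu',\eta',C'>0$, depending on $f_0$, such that for $\nu\in(0,\nu']$ every solution with $\|f(0)-f_0\|_{H^4}\le\eta'$ is global and satisfies $\|f(t)-f_\nu\|_{H^3}\le C'e^{-c\nu t}$.
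\end{enumerate}
\end{thm}

For the Kolmogorov-type forces, convergence to a unimodal state is generic.

\begin{cor}\label{C3}
Let $g=\sin kx$ with $k\ge1$. For small $\nu$, Equation \eqref{PJ} has an odd, unimodal and asymptotically stable steady state $f_\nu$ with $\|f_\nu-k\sin x\|_{H^3}\le C\nu$. There is an open and dense set $\mathcal O$ of mean-free functions in $H^4(\T)$ with the following property. For each datum in $\mathcal O$, and all $\nu>0$ small enough depending on the datum, the solution converges exponentially in $H^3$ to one of the $k$ translates $f_\nu(\cdot-2\pi j/k)$.
\end{cor}

\begin{rmk}\ \\
\emph{- Size of the unimodal flow.} For $g=\sin kx$, its amplitude is asymptotically $k^5$ times that of the laminar flow, and it is carried by a mode that is not forced when $k\ge2$. For odd solutions the value $k$ is easy to guess, by differentiating the steady equation at $x=0$. Without symmetry one also needs the condition on the phase, which is nonlocal in $g$.

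\smallskip
\noindent\emph{- Symmetry may be broken.} If $g$ is odd with $g'(0)\le0$ and $g'(\pi)\le0$, then by \eqref{select} no sequence of odd steady states converges in $H^4$ to a nonzero multiple of $\sin x$. The solutions of Theorem \ref{T1} are then not odd for small $\nu$.

\smallskip
\noindent\emph{- What is not proved.} Our results concern \eqref{PJ}. They do not decide the conjecture for flows on the two-dimensional torus. We also do not exclude further unimodal steady states, for instance with amplitude tending to zero.
\end{rmk}

\subsection{Plan of the paper and outline of the proof}

In Section \ref{S2} we study the reduced system. The conditions \eqref{select} say that $g'+i\Lambda g$ takes a positive value at $\theta$. This function extends holomorphically to the unit disc and vanishes at the origin. Its boundary values must therefore cross the positive real axis upwards. This is why no assumption on the force is needed.

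Section \ref{S3} contains the key linear estimate. The quantity
\[
\int_\T(1+\cos y)\,\big((\partial_y^2+1)^2v\big)^2\,dy
\]
decays exponentially under the inviscid evolution linearized at $\sin y$, by an exact identity. After the addition of a lower-order term, it is dissipated by the viscosity as well.

In Section \ref{S4} we pass to a frame in which the zero of this weight follows a characteristic. The distance to the family $\mu\sin y$ then relaxes to size $O(\nu)$ at a rate independent of $\nu$. Errors of this size still affect $(\mu,\theta)$ at leading order on times $1/\nu$. We remove them with a telescoping sum of Fourier modes, and obtain \eqref{red}.

Theorem \ref{T1} is proved in Section \ref{S5} by constructing a trapping region. Stability is proved in Section \ref{S6}. Large data are treated in Section \ref{S7}.

All functions on $\T$ are real valued, and $\hat w_n=\av{we^{-iny}}$. Constants never depend on $\nu$.

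\section{The reduced system and its equilibria}\label{S2}

\subsection{A sign change of the phase velocity}

Set
\begin{equation}\label{defh}
h(\theta)=g'(\theta)+i\Lambda g(\theta)=2i\sum_{n\ge1}n\hat g_ne^{in\theta}.
\end{equation}

\begin{lem}\label{L-cross}
If $g\not\equiv0$, there exist $\theta_-<\theta_+$ such that $g'>0$ on $[\theta_-,\theta_+]$ and $\Lambda g(\theta_-)<0<\Lambda g(\theta_+)$.
\end{lem}

\begin{proof}
The function $F(\zeta)=2i\sum_{n\ge1}n\hat g_n\zeta^n$ is holomorphic and nonconstant in the unit disc, it is smooth up to the boundary, and $F(0)=0$. By the open mapping theorem, $F(\zeta_1)$ is real and positive at some interior point $\zeta_1$. Choose $s\in(0,F(\zeta_1))$ that is a regular value both of $\Re F$ in the disc and of $g'$. By the maximum principle, $\{\Re F=s\}$ contains no closed curve. It therefore consists of finitely many disjoint arcs that cross the disc.

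Let $U$ be the component of $\{|\zeta|<1,\ \Re F>s\}$ containing $\zeta_1$. It is a Jordan domain, bounded by some of these level arcs and by arcs of the unit circle. Orient $\partial U$ counterclockwise. By the Cauchy--Riemann equations, the tangential derivative of $\Im F$ equals the outer normal derivative of $\Re F$. Hence $\Im F$ is strictly decreasing along each level arc.

The harmonic function $\Im F$ is nonconstant and vanishes at $\zeta_1$, so it takes both signs on $\partial U$. Parametrize by $[0,1]$ an oriented subarc of $\partial U$ going from a point where $\Im F<0$ to a point where $\Im F>0$. Let
\[
p=\sup\{r:\Im F<0\text{ at }r\},\qquad q=\inf\{r>p:\Im F>0\text{ at }r\}.
\]
Then $\Im F=0$ on $[p,q]$. It takes negative values arbitrarily close to $p$ on the left, and positive values arbitrarily close to $q$ on the right. By strict monotonicity, no level arc contains a left neighborhood of $p$, a right neighborhood of $q$, or a nontrivial subinterval of $[p,q]$. Thus a neighborhood of $[p,q]$ lies on the unit circle. There $F=h$ and $g'\ge s>0$, and the orientation is that of increasing $\theta$. The result follows.
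\end{proof}

\subsection{The basin of a stable phase}

\begin{lem}\label{L-basin}
Let $\bar\theta$ be a stable phase. Every solution of \eqref{red} with $\mu(0)>0$ and $\theta(0)\in I(\bar\theta)$ exists for all $\tau\ge0$ and converges to $(\bar\mu,\bar\theta)$.
\end{lem}

\begin{proof}
In the time $s$ defined by $d\tau=\mu\,ds$, the system reads
\[
\frac{d\theta}{ds}=-\Lambda g(\theta),\qquad \frac{d}{ds}\Big(\frac1\mu\Big)=1-\frac{g'(\theta)}{\mu}.
\]
On $I(\bar\theta)$ the function $\Lambda g$ has the sign of $\theta-\bar\theta$, so $\theta\to\bar\theta$. The second equation is linear in $1/\mu$, with a positive source. Hence $1/\mu$ stays positive and tends to $1/\bar\mu$, and $\tau\to\infty$ as $s\to\infty$.
\end{proof}

\section{A weighted energy for the linearized operator}\label{S3}

\subsection{The operator and the norm}

In this section functions are smooth and mean-free, and primes denote derivatives in $y\in\T$. In the moving frame of Section \ref{S4}, the nonlinearity will be $Q(u,u)$, where
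\begin{equation}\label{defQ}
Q(u,w)=-\Pi\big((u-u(\pi))w'\big)+2\partial^{-1}\Pi(u'w').
\end{equation}
One checks that $Q(\sin,\sin)=0$. The linearized operator $Lv=Q(\sin,v)+Q(v,\sin)$ is
\[
Lv=L_0v+v(\pi)\cos y,\qquad L_0v=-(v\sin y)'+4\partial^{-1}\Pi(v'\cos y).
\]
For $n\ge1$ we have
\[
\widehat{(L_0v)}_n=\frac{(n+2)^2\hat v_{n+1}-(n-2)^2\hat v_{n-1}}{2n}.
\]
Put $\psi_n=(n^2-1)^2\hat v_n$ and $\sigma_n=\psi_n+\psi_{n+1}$, so that $\psi_0=\psi_1=\sigma_0=0$. The last formula becomes
\begin{equation}\label{tri}
n^3\,\widehat{(L_0v)}_n=\tfrac12(\psi_{n+1}-\psi_{n-1})=\tfrac12(\sigma_n-\sigma_{n-1}),\qquad n\ge1 .
\end{equation}

We introduce
\[
P=(\partial_y^2+1)^2,\qquad \rho=|\cos(y/2)|,\qquad W=1+\cos y=2\rho^2,\qquad \delta(v)=2\av{v\cos y}.
\]
For a constant $\kappa>0$, fixed in Proposition \ref{P-lin}, we set
\[
(v,w)=\av{W\,Pv\,Pw}+\av{(v'''+v')(w'''+w')}+\kappa\,\delta(v)\delta(w),
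\]
and $\|v\|^2=(v,v)$. Since $W=\frac12|1+e^{iy}|^2$, Parseval's identity gives
\begin{equation}\label{norm}
\|v\|^2=\sum_{n\ge1}|\sigma_n|^2+2\sum_{n\ge2}\omega_n|\psi_n|^2+\kappa\,\delta(v)^2,\qquad \omega_n=\frac{n^2}{(n^2-1)^2},
\end{equation}
where the three terms correspond to the three terms above. Note that $(\sin,w)=0$ for all $w$. Let $\X$ be the space of smooth mean-free $v$ with $\av{v\sin y}=0$, and let
\[
[w]=\|w\|_{H^3}+\|\rho\,w''''\|_{L^2}.
\]
Then $\|w\|\le C[w]$ for every $w$, and $[v]\le C\|v\|$ for $v\in\X$.

\subsection{Damping and dissipation}

\begin{prop}\label{P-lin}
There exist $\kappa,c_0>0$ such that for all $v\in\X$,
\begin{align}
(Lv,v)&\le-c_0\|v\|^2,\label{damp}\\
(v'',v)&\le-\mathcal D(v),\qquad \mathcal D(v):=\av{W\,(Pv')^2}+\tfrac12\av{(Pv)^2}.\label{diss}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1}. \emph{The leading term.} Let $\dot\psi_n,\dot\sigma_n$ be the sequences associated with $Lv$. Set $\lambda_n=(n^2-1)^2/n^3$, so that $\lambda_1=0$. By \eqref{tri}, $\dot\psi_n=\frac12\lambda_n(\sigma_n-\sigma_{n-1})$ for $n\ge1$. Hence
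\[
\dot\sigma_n=\tfrac12\big(\lambda_{n+1}\sigma_{n+1}-\lambda_n\sigma_{n-1}\big)-\tfrac12(\lambda_{n+1}-\lambda_n)\sigma_n .
\]
The first part is skew-symmetric in $\ell^2$. We obtain the exact identity
\begin{equation}\label{exact}
\Re\sum_{n\ge1}\dot\sigma_n\bar\sigma_n=-\frac12\sum_{n\ge1}(\lambda_{n+1}-\lambda_n)|\sigma_n|^2 .
\end{equation}
With $M=n(n+1)\ge2$, one has $\lambda_{n+1}-\lambda_n=1+(2M^2-3M-1)/M^3>1$.

\smallskip
\noindent\textbf{Step 2}. \emph{The lower-order terms.} Since $\omega_n\lambda_n=1/n$ and $\psi_1=0$,
\begin{align*}
2\Re\sum_{n\ge2}\omega_n\dot\psi_n\bar\psi_n
&=\sum_{n\ge2}\frac{\Re(\psi_{n+1}\bar\psi_n)}{n(n+1)}
\le\sum_{n\ge2}\frac{|\sigma_n|^2-|\psi_n|^2}{2n(n+1)}\\
&\le\frac1{12}\sum_{n\ge1}|\sigma_n|^2-\frac3{16}\sum_{n\ge2}\omega_n|\psi_n|^2 ,
\end{align*}
where we used $n(n+1)\omega_n\le 8/3$. Next, by \eqref{tri},
\[
\delta(Lv)=\Re\psi_2+v(\pi)=-\delta(v)+\Re\psi_2+2\Re\sum_{n\ge2}(-1)^n\hat v_n .
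\]
Therefore $\delta(Lv)\delta(v)\le-\frac12\delta(v)^2+C\sum_{n\ge2}\omega_n|\psi_n|^2$. Adding these estimates to \eqref{exact} and taking $\kappa$ small proves \eqref{damp}.

\smallskip
\noindent\textbf{Step 3}. \emph{The viscous term.} Integrating by parts and using $W''=-\cos y\le1$,
\[
\av{W\,Pv''\,Pv}\le-\av{W(Pv')^2}+\tfrac12\av{(Pv)^2}.
\]
The second term of $(v'',v)$ is $-\av{(v''''+v'')^2}$. It is at most $-\av{(Pv)^2}$, because $n^4(n^2-1)^2\ge(n^2-1)^4$ for $n\ge1$. The third term is $-\kappa\delta(v)^2\le0$. This proves \eqref{diss}.
\end{proof}

\subsection{Bilinear estimates}

\begin{lem}\label{L-bil}
For all smooth mean-free $u$ and $w$,
\[
[Q(u,w)]\le C[u]\big([w]+\|\rho^2w^{(5)}\|_{L^2}\big),\qquad |(Q(u,w),w)|\le C[u][w]^2 .
\]
\end{lem}

\begin{proof}
Let $U=u-u(\pi)$. The norm $[\,\cdot\,]$ controls the $C^2$ norm, so $|U|\le C[u]\rho$. The Leibniz rule then gives
\[
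\|Q(u,w)\|_{H^3}+\big\|\rho\big(\partial_y^4Q(u,w)+Uw^{(5)}\big)\big\|_{L^2}\le C[u][w].
\]
Indeed, the only term with four derivatives on one factor in $\partial_y^3Q$ is $-Uw''''$. The terms of $\partial_y^4Q+Uw^{(5)}$ are multiples of $u'w''''$, $u''w'''$, $u'''w''$ and $u''''w'$. The first estimate follows. Up to an error $O([u][w]^2)$, the quantity $(Q(u,w),w)$ equals
\[
-\av{WU\,(Pw)'\,Pw}=\tfrac12\av{(WU)'(Pw)^2}.
\]
Since $|(WU)'|\le C[u]W$, the second estimate follows.
\end{proof}

\section{Modulation of the nonlinear problem}\label{S4}

\subsection{The moving frame}

Given a solution $f$ and a number $\theta(0)$, let $\dot\theta=f(t,\theta+\pi)$, where the dot denotes $d/dt$. Set $u(t,y)=f(t,\theta(t)+y)$ and $G_\theta=G(\theta+\cdot)$. Then \eqref{PJ2} is equivalent to
\begin{equation}\label{sys}
\dot\theta=u(\pi),\qquad u_t=Q(u,u)+\nu(u''-G_\theta).
\end{equation}
An equilibrium of \eqref{sys} gives a steady state of \eqref{PJ}.

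For $\nu>0$ this system is semilinear parabolic, with a nonlinearity that is smooth from $\R\times H^2$ to $\R\times H^1$. By the standard theory \cite{He}, it generates a continuous local semiflow in $\R\times H^2$, and likewise in $\R\times H^4$. Solutions are smooth for $t>0$, and they continue as long as $\|u\|_{H^2}$ stays bounded.

We decompose $u=\mu\sin y+v$ with $v\in\X$, and write $z=(\mu,\theta)\in\R^2$. Then
\begin{equation}\label{veq}
\dot\theta=v(\pi),\qquad \dot\mu\sin y+v_t=\mu Lv+Q(v,v)+\nu\big(v''-\mu\sin y-G_\theta\big).
\end{equation}
We fix $m\in(0,1)$ and work in the range $\mu\in[m,1/m]$. Constants may depend on $m$ and $g$.

\subsection{Fast relaxation}

\begin{lem}\label{L-fast}
There exist $\eta_0,\gamma,K>0$ such that, for $\nu\ge0$, every smooth solution of \eqref{veq} satisfies
\begin{equation}\label{fast}
\frac12\frac d{dt}\|v\|^2+\nu\mathcal D(v)\le-\gamma\|v\|^2+\gamma K\nu\|v\|
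\end{equation}
as long as $\mu\in[m,1/m]$ and $\|v\|\le\eta_0$. On such a time interval,
\begin{equation}\label{fast2}
\|v(t)\|\le e^{-\gamma(t-t_0)}\|v(t_0)\|+\big(1-e^{-\gamma(t-t_0)}\big)K\nu ,\qquad t\ge t_0 .
\end{equation}
\end{lem}

\begin{proof}
Take the product of \eqref{veq} with $v$. The multiples of $\sin y$ drop out. By Proposition \ref{P-lin} and Lemma \ref{L-bil}, the left side of \eqref{fast} is at most $-c_0m\|v\|^2+C\|v\|^3+C\nu\|v\|$. Take $\gamma=c_0m/2$ and $\eta_0$ small.
\end{proof}

\subsection{The slow variables}

Let $N\ge1$ be an integer, and let $\chi_n=\min\{1,(2N-n)_+/N\}$. Define
\[
\ell(w)=2i\sum_{n\ge1}\chi_nn^3\hat w_n,\qquad h_N(\theta)=2i\sum_{n\ge1}\chi_nn\hat g_ne^{in\theta}.
\]
Then $\ell(\sin)=1$, $\ell(\cos)=i$ and $\ell(G_\theta)=-h_N(\theta)$. Also $h_N\to h$ in $C^1$ as $N\to\infty$. By \eqref{tri} and summation by parts,
\begin{equation}\label{tele}
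e(v):=\ell(L_0v)=\frac iN\sum_{n=N}^{2N-1}\sigma_n,\qquad\text{so that}\qquad |e(v)|\le N^{-1/2}\|v\| .
\end{equation}
Applying $\ell$ to \eqref{veq} and using $v(\pi)=\dot\theta$, we find
\begin{equation}\label{elleq}
\dot\mu-i\mu\dot\theta+\frac d{dt}\ell(v)=\nu\big(h_N(\theta)-\mu\big)+\mu\,e(v)+\ell\big(Q(v,v)+\nu v''\big).
\end{equation}
This suggests correcting $z$ into
\begin{equation}\label{defZ}
Z=Z(z,v)=\Big(\mu+\Re\ell(v),\ \theta-\frac{\Im\ell(v)}\mu\Big).
\end{equation}
We have $|Z-z|\le C_N\|v\|$. Here and below, only constants written $C_N$ depend on $N$ before it is fixed.

\begin{lem}\label{L-slow}
For every $\varepsilon>0$ there exist $N$ and $\eta_\varepsilon>0$ such that solutions of \eqref{veq} satisfy
\[
\dot Z=\nu V(Z)+\mathcal R(z,v),
\]
where $\mathcal R$ obeys the following bounds. If $\mu,\mu_*\in[m,1/m]$, $\nu+\|v\|\le\eta_\varepsilon$ and $\|v_*\|\le K\nu$, then
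\begin{align}
|\mathcal R(z,v)|&\le\varepsilon\,(\nu+\|v\|),\label{R1}\\
|\mathcal R(z,v)-\mathcal R(z_*,v_*)|&\le\varepsilon\,\big(\|v-v_*\|+\nu|z-z_*|\big).\label{R2}
\end{align}
\end{lem}

\begin{proof}
Let $V_N=(\Re h_N-\mu,\,-\Im h_N/\mu)$. The real and imaginary parts of \eqref{elleq} give
\[
\mathcal R=\nu\big(V_N(z)-V(z)\big)+\big(\mu\Re e(v),-\Im e(v)\big)+\mathcal R_1,
\]
where, with $q=\ell(Q(v,v)+\nu v'')$,
\[
\mathcal R_1=\nu\big(V(z)-V(Z)\big)+\Big(\Re q,\ -\frac{\Im q}\mu+\frac{\dot\mu\,\Im\ell(v)}{\mu^2}\Big).
\]
In this expression we substitute
\[
\dot\mu=2\av{(\mu Lv+Q(v,v)-\nu G_\theta)\sin y}-\nu\mu .
\]
Since $\ell$ involves finitely many modes, $\mathcal R_1$ is a smooth function of $(\nu,z,v)$ for small $v\in(\X,\|\cdot\|)$. It vanishes at $v=0$, and it is of order at least two in $(\nu,v)$. Precisely,
\[
|\mathcal R_1|+|\partial_z\mathcal R_1|\le C_N\|v\|(\nu+\|v\|),\qquad \|\partial_v\mathcal R_1\|\le C_N(\nu+\|v\|).
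\]
We first choose $N$ so large that $N^{-1/2}$ and $\|h_N-h\|_{C^1}$ are small compared with $\varepsilon$. We then choose $\eta_\varepsilon$ small depending on $N$. With \eqref{tele}, this gives \eqref{R1}. For \eqref{R2}, move first from $(z,v)$ to $(z,v_*)$ and then to $(z_*,v_*)$, and use $\|v_*\|\le K\nu$ in the second move.
\end{proof}

\section{Unimodal steady states}\label{S5}

\subsection{Estimates for equilibria}

\begin{lem}\label{L-eq}
Let $\nu>0$ be small, and let $(z,v)$ be an equilibrium of \eqref{veq} with $\mu\in[m,1/m]$ and $\|v\|\le\eta_0$. Then $\|v\|\le K\nu$ and
\begin{equation}\label{eqest}
\|\rho^2v^{(5)}\|_{L^2}+\|\rho^3v^{(6)}\|_{L^2}+|h(\theta)-\mu|\le C\nu,\qquad \|v\|_{H^4}\le C\sqrt\nu .
\end{equation}
Moreover $u$, $u'$ and $u''$ are unimodal.
\end{lem}

\begin{proof}
\textbf{Step 1}. \emph{Energy bounds.} By \eqref{fast}, $\|v\|\le K\nu$ and $\mathcal D(v)\le C\nu$. Hence
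\begin{equation}\label{dissb}
\|v\|_{H^4}^2+\av{W(v^{(5)})^2}\le C\nu .
\end{equation}

\noindent\textbf{Step 2}. \emph{Higher derivatives.} Since $\dot\theta=0$, we have $u(\pi)=v(\pi)=0$. Equation \eqref{veq} reads
\[
uv'+\mu v\cos y-2\partial^{-1}\Pi\big((2\mu\cos y+v')v'\big)-\nu v''=-\nu(\mu\sin y+G_\theta).
\]
Let $p\in\{2,3\}$ and $r=v^{(p+3)}$. Differentiating $p+3$ times gives
\begin{equation}\label{req}
ur'+p\,u'r-\nu r''=S_p .
\end{equation}
Here $S_p$ is a sum of terms of three types: a term of size $O(\nu)$ in $L^\infty$; bounded functions times $v^{(i)}$ with $i\le p+2$; and multiples of $v^{(i)}v^{(p+4-i)}$ with $2\le i\le p+2$. We have $\|v''\|_{L^\infty}+\|\rho v'''\|_{L^\infty}\le C[v]\le C\nu$. It follows that $\|\rho^pS_p\|_{L^2}\le C\nu$ for $p=2$. The same bound holds for $p=3$ once we know that $\|\rho^2v^{(5)}\|_{L^2}\le C\nu$.

Multiply \eqref{req} by $W^pr$ and take the mean. The first two terms give $\av{E\,W^pr^2}$, where
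\[
E=\Big(p-\frac12\Big)u'-\frac p2\,\frac{uW'}W=\mu\Big(\frac p2+\frac{p-1}2\cos y\Big)+O([v])\ge\frac m4 .
\]
Here we used $-W'\sin y/W=1-\cos y$ and $|v|\le C[v]\rho$. For the viscous term we integrate by parts and use $|(W^p)''|\le CW^{p-1}$. After Young's inequality,
\[
\av{W^pr^2}+\nu\av{W^p(r')^2}\le C\nu\av{W^{p-1}r^2}+C\nu^2 .
\]
For $p=2$, the right side is $O(\nu^2)$ by \eqref{dissb}. This yields $\|\rho^2v^{(5)}\|_{L^2}\le C\nu$ and $\av{W^2(v^{(6)})^2}\le C\nu$. The case $p=3$ then yields $\|\rho^3v^{(6)}\|_{L^2}\le C\nu$.

\smallskip
\noindent\textbf{Step 3}. \emph{Selection of the amplitude and the phase.} The left side of \eqref{elleq} vanishes. Let $N\to\infty$ with $v$ fixed. We obtain
\[
\nu\big(h(\theta)-\mu\big)=-\ell_\infty\big(Q(v,v)+\nu v''\big),\qquad \ell_\infty(w)=-w'''(0)+i\Lambda^3w(0).
\]
The kernel of $\Lambda^3$ is smooth off the diagonal, so $|\ell_\infty(w)|\le C(\|w\|_{L^2}+\|w\|_{H^4(-1,1)})\le C[w]$. By Lemma \ref{L-bil} and Step 2, $|\ell_\infty(Q(v,v))|\le C\nu^2$ and $|\ell_\infty(v'')|\le C\nu$. Thus $|h(\theta)-\mu|\le C\nu$.

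\smallskip
\noindent\textbf{Step 4}. \emph{Unimodality.} By the bounds above, $v$ is small in $C^3(\T)$ and in $C^4([-3,3])$. For $j=1,2,3$, the function $u^{(j)}$ is therefore uniformly close to $\mu\sin^{(j)}$. It is also $C^1$-close to $\mu\sin^{(j)}$ near the zeros of this function, which for $j=3$ are $\pm\pi/2$. Hence $u^{(j)}$ has exactly two zeros, both simple.
\end{proof}

\subsection{A trapping region}

Let $\theta_-<\theta_+$ be any pair with the properties stated in Lemma \ref{L-cross}. Choose $\mu_\pm$ with $0<\mu_-<g'<\mu_+$ on $[\theta_-,\theta_+]$, and set $\mathcal B=[\mu_-,\mu_+]\times[\theta_-,\theta_+]$. Choose $m$ with $[\mu_-,\mu_+]\subset[2m,1/(2m)]$.

\begin{prop}\label{P-ex}
For all small $\nu>0$, the system \eqref{veq} has a smooth equilibrium $(z,v)$ with $\|v\|\le K\nu$ and $\operatorname{dist}(z,\mathcal B)\le C\nu$.
\end{prop}

\begin{proof}
On each closed side of $\mathcal B$, the inward normal component of $V$ is at least some constant $c_1>0$. Apply Lemma \ref{L-slow} with $\varepsilon=c_1/(2+2K)$. This fixes $N$. The change of variables \eqref{defZ} is inverted by
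\[
\mu=Z_1-\Re\ell(v),\qquad \theta=Z_2+\Im\ell(v)/\mu ,
\]
and it is continuous in both directions for the topology of $\R^2\times H^2$. In the variables $(Z,v)$, consider the convex set
\[
\mathcal K_0=\{(Z,v)\in\mathcal B\times\X:\ \|v\|\le K\nu\}.
\]
For small $\nu$, on this set we have $m<\mu<1/m$, $\|v\|<\eta_0$ and $|\mathcal R|\le c_1\nu/2$. By \eqref{fast2}, the bound $\|v\|\le K\nu$ is propagated. On $\partial\mathcal B$, the vector $\dot Z=\nu V(Z)+\mathcal R$ points strictly inward. Hence solutions that start in $\mathcal K_0$ remain in $\mathcal K_0$ and are global.

Let $\mathcal K$ be the closure of $\mathcal K_0$ in $\R^2\times H^2$. It is convex, and it is compact because it is bounded in $\R^2\times H^3$. By continuous dependence, the semiflow is globally defined on $\mathcal K$ and leaves it invariant. Schauder's theorem gives, for each integer $j\ge1$, a point of $\mathcal K$ with period $1/j$. By continuity of the semiflow, any accumulation point of these points is an equilibrium. It is smooth by parabolic regularity. It satisfies $\|v\|\le K\nu$ by Fatou's lemma in \eqref{norm}. Finally, $|Z-z|\le C_NK\nu$.
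\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L-cross} and Proposition \ref{P-ex} provide an equilibrium, and we set $f_\nu=u(\cdot-\theta)$. Lemma \ref{L-eq} and \eqref{defh} give unimodality and \eqref{T1est}.

Conversely, let steady states $f_j$, with viscosities $\nu_j\downarrow0$, converge in $H^4$ to $\mu\sin(\cdot-\theta)$. There exist $\theta_j\to\theta$ with $f_j(\theta_j+\pi)=0$. Then $(\theta_j,f_j(\theta_j+\cdot))$ is an equilibrium of \eqref{sys}, with $\mu_j\to\mu$ and $\|v_j\|\to0$. By \eqref{eqest}, $h(\theta)=\mu$, which is \eqref{select}.
\end{proof}

\section{Nonlinear stability}\label{S6}

Let $\bar\theta$ be a stable phase and $\bar z=(\bar\mu,\bar\theta)$. The matrix $DV(\bar z)$ is triangular, with eigenvalues $-1$ and $-\Lambda g'(\bar\theta)/\bar\mu<0$. Apply Proposition \ref{P-ex} with an interval $[\theta_-,\theta_+]$ around $\bar\theta$ so short that $\bar z$ is the only zero of $V$ in $\mathcal B$. We obtain an equilibrium $(z_*,v_*)$, and $V(z_*)=O(\nu)$ by \eqref{eqest}. Hence $|z_*-\bar z|\le C\nu$. The corresponding steady state $f_\nu$ is unimodal together with $f_\nu'$ and $f_\nu''$, and it satisfies the $H^3$ and $H^4$ bounds of Theorem \ref{T2}.

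\begin{prop}\label{P-stab}
There exist $\eta_1,c,C>0$ such that the following holds for small $\nu>0$. Every smooth solution of \eqref{veq} with $|z(t_0)-\bar z|+\|v(t_0)\|\le\eta_1$ is global, and for $t\ge t_0$,
\[
|z(t)-z_*|+\|v(t)-v_*\|\le Ce^{-c\nu(t-t_0)}\big(|z(t_0)-z_*|+\|v(t_0)-v_*\|\big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1}. \emph{The fast component.} Let $w=v-v_*$. Modulo multiples of $\sin y$,
\[
w_t=\mu Lw+(\mu-\mu_*)Lv_*+Q(v,w)+Q(w,v_*)+\nu w''-\nu(G_\theta-G_{\theta_*}).
\]
By Lemma \ref{L-eq}, $[v_*]+\|\rho^2v_*^{(5)}\|_{L^2}\le C\nu$. Lemma \ref{L-bil} therefore gives
\[
\|Lv_*\|\le C\nu,\qquad \|Q(w,v_*)\|\le C\nu\|w\|,\qquad |(Q(v,w),w)|\le C\|v\|\|w\|^2 .
\]
Together with Proposition \ref{P-lin}, this shows that
\begin{equation}\label{weq}
\frac d{dt}\|w\|\le-\gamma\|w\|+C\nu|z-z_*|
\end{equation}
as long as $\mu\in[m,1/m]$ and $\nu+\|v\|$ is small. Derivatives of norms are understood almost everywhere.

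\smallskip
\noindent\textbf{Step 2}. \emph{The slow component.} The eigenvalues of $DV(\bar z)$ are negative. Hence there exist a scalar product on $\R^2$ with norm $|\cdot|_*$, a number $\beta>0$, and a ball $B$ for this norm centered at $\bar z$, such that
\[
\big(V(Z)-V(Z'),\,Z-Z'\big)_*\le-\beta|Z-Z'|_*^2,\qquad Z,Z'\in B .
\]
We take $B\subset\mathcal B$. Let $\varepsilon>0$, and let $N$ be given by Lemma \ref{L-slow}. Set $Z_*=Z(z_*,v_*)$ and $d=|Z-Z_*|_*$. By \eqref{defZ} and $\|v_*\|\le K\nu$, for $\nu$ small depending on $N$ we have
\begin{equation}\label{equiv}
|z-z_*|\le Cd+C_N\|w\|,\qquad d\le C|z-z_*|+C_N\|w\| .
\end{equation}
Suppose that $Z\in B$ and that $\nu+\|v\|$ is small depending on $N$. Then \eqref{weq}, \eqref{R2} and \eqref{equiv} give
\[
\frac d{dt}\|w\|\le-\frac\gamma2\|w\|+C_1\nu d,\qquad \dot d\le-\beta\nu d+C_2\varepsilon\,(\|w\|+\nu d),
\]
where $C_1$ and $C_2$ do not depend on $\varepsilon$ or $N$.

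\smallskip
\noindent\textbf{Step 3}. \emph{Conclusion.} Let $\lambda=\beta/(4C_1)$, and fix $\varepsilon$ with $C_2\varepsilon\le\min(\beta/4,\lambda\gamma/4)$. For small $\nu$, the function $Y=d+\lambda\|w\|$ satisfies
\[
\dot Y\le-\frac\beta2\nu d-\frac{\lambda\gamma}4\|w\|\le-\frac\beta2\nu Y .
\]
If $\eta_1$ and $\nu$ are small, this inequality keeps $Z$ in the interior of $B$, and \eqref{fast2} keeps $\|v\|\le\eta_1+K\nu$. The assumptions of Steps 1 and 2 thus persist for all times, and the solution is global. By \eqref{equiv}, $Y$ is comparable with $|z-z_*|+\|w\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Take $\theta(0)=\theta_*$. Then
\[
|z(0)-z_*|+\|v(0)-v_*\|\le C\|f(0)-f_\nu\|_{H^4}\le C(\eta+\sqrt\nu).
\]
For small $\eta$ and $\nu$ we may apply Proposition \ref{P-stab} at times $t_0>0$ and let $t_0\to0$. To return to the original frame, we use
\begin{equation}\label{back}
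\|f(t)-f_\nu\|_{H^3}\le\|u(t)-u_*\|_{H^3}+|\theta(t)-\theta_*|\,\|u_*\|_{H^4},
\end{equation}
where $u_*=\mu_*\sin y+v_*$ is bounded in $H^4$.
\end{proof}

\section{Convergence from large data}\label{S7}

\subsection{The inviscid stage}

The representation formula in Step 1 below is that of \cite{SS}. We recall its short derivation, and then prove convergence in the norm of Section \ref{S3}.

\begin{prop}\label{P-inv}
Let $f_0$ be admissible, and let $\nu=0$. The smooth solution $f^0$ of \eqref{PJ} with datum $f_0$ is global. In the frame with $\theta(0)=x_0$, we have $\|v(t)\|\to0$, $\mu(t)\to\mu_0$ and $\theta(t)\to\theta_\infty$ as $t\to\infty$, for some $\theta_\infty\in\R$.
\end{prop}

\begin{proof}
By translation, assume $x_0=0$. Set $b=f_0'(0)-f_0'$. Then $b(\xi)$ is comparable with $\xi^2$ on $[-\pi,\pi]$, and $b''(0)=\mu_0$.

\smallskip
\noindent\textbf{Step 1}. \emph{Solution along characteristics.} By the usual $H^s$ estimates for \eqref{PJ2}, a smooth solution exists as long as $a=f^0_x$ stays bounded. It satisfies $a_t+f^0a_x=a^2-2\av{a^2}$. Let $\varphi(t,\xi)$ be the flow of $f^0$, and let $J=\partial_\xi\varphi$. Then $J_t=(a\circ\varphi)J$, and hence $(1/J)_{tt}=2\av{a^2}/J$. This equation is linear, with a coefficient independent of $\xi$. Therefore
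\[
1/J=A(t)+B(t)\,b(\xi),
\]
where $A$ and $B$ are its solutions with $A(0)=1$, $\dot A(0)=-f_0'(0)$, $B(0)=0$ and $\dot B(0)=1$. For $t>0$ we have $A=1/J(t,0)>0$, $B>0$ and $A\dot B-\dot AB=1$. Set $q=A/B$. Using $\av J=1$, we find
\begin{equation}\label{lag}
B=\Big\langle\frac1{q+b}\Big\rangle,\qquad \dot q=-\frac1{B^2},\qquad a\circ\varphi=\frac1{B^2(q+b)}-\frac{\dot B}B .
\end{equation}
The substitution $\xi=\sqrt q\,s$ shows that
\begin{equation}\label{Basy}
B^{-2}=2\mu_0q\,(1+o(1))\qquad\text{as }q\to0 .
\end{equation}
It also shows that $[-\pi,0]$ and $[0,\pi]$ contribute equally to $B$ at leading order. Since $a$ has zero mean, \eqref{lag} gives $|a|\le1/(B^2q)$, which is bounded for $t$ away from $0$. The solution is thus global. By \eqref{lag}, $q\to0$ and $B\to\infty$ as $t\to\infty$.

\smallskip
\noindent\textbf{Step 2}. \emph{Decay of the higher modes.} We have $\partial_x=B(q+b)\partial_\xi$. It follows that $a_x\circ\varphi=-b'/(B(q+b))$ and $a_{xx}\circ\varphi=-b''+b'^2/(q+b)$. For $\Gamma=a_{xx}+a$, we obtain $\Gamma\circ\varphi=\mu_0-\dot B/B+\Gamma_1$, where
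\[
\Gamma_1=(\mu_0-b'')+\frac{b'^2-2\mu_0b}{q+b}+\frac{B^{-2}-2\mu_0q}{q+b}.
\]
The function $b'^2-2\mu_0b$ vanishes to third order at $0$. By \eqref{Basy}, uniformly for $|\xi|\le\pi$ as $t\to\infty$,
\[
|\Gamma_1|\le C|\xi|+o(1),\qquad |\Gamma_x\circ\varphi|=B(q+b)|\partial_\xi\Gamma_1|\le CB(q+\xi^2)+o(1).
\]
The frame is given by $\theta(t)=\varphi(t,\pi)-\pi$. At the point $y=\varphi(t,\xi)-\theta(t)$, with $0\le\xi\le\pi$, we have
\[
\rho(y)\le\frac{\pi-y}2=\frac12\int_\xi^\pi J\le\frac C{B(\sqrt q+|\xi|)} .
\]
The same final bound holds for $-\pi\le\xi\le0$. Hence $\rho\,|\Gamma_x|\le C|\xi|+o(1)$.

Now $dx=J\,d\xi$, and $\int\xi^2J\,d\xi\le C/B\to0$. Thus $\Gamma_1$ and $\rho\,\Gamma_x$ tend to $0$ in $L^2(dx)$. Since $\Gamma$ has zero mean, $\dot B/B\to\mu_0$ and $\Gamma\to0$ in $L^2$. In the moving frame $\Gamma=u'''+u'$. We conclude that the projection of $u$ on the modes $|n|\ge2$ tends to $0$ in the norm $[\,\cdot\,]$, and so in $C^2$.

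\smallskip
\noindent\textbf{Step 3}. \emph{The first mode and the phase.} The label $\xi=0$ is located at $y_0=\pi-\int_0^\pi J$, which tends to $0$ by Step 1. At this point $u''=0$ and $u'=1/(B^2q)-\dot B/B\to\mu_0$. By Step 2, it follows that $\mu\to\mu_0$ and $\delta(v)\to0$. Thus $\|v\|\to0$. Lemma \ref{L-fast} with $\nu=0$ now shows that $\|v\|$ decays exponentially. Hence $\dot\theta=v(\pi)$ is integrable in time.
\end{proof}

\subsection{The slow stage}

\begin{prop}\label{P-track}
Let $f_0$ be admissible. Let $z_{\rm red}$ solve \eqref{red} on $[0,\tau_1]$, with $z_{\rm red}(0)=(\mu_0,\theta_\infty)$. For every $\alpha>0$ there exist $T,\eta',\nu'>0$ such that the following holds. If $0<\nu\le\nu'$ and $\|f(0)-f_0\|_{H^4}\le\eta'$, then the solution exists on $[0,T+\tau_1/\nu]$ and, in the frame with $\theta(0)=x_0$,
\[
|z(t)-z_{\rm red}(\nu(t-T))|+\|v(t)\|\le\alpha,\qquad T\le t\le T+\tau_1/\nu .
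\]
\end{prop}

\begin{proof}
Choose $m$ so that the amplitude of $z_{\rm red}$ stays in $[2m,1/(2m)]$. We may assume $\alpha<m$. Let $C_V$ be a Lipschitz constant of $V$ on $\{\mu\ge m/2\}$. Apply Lemma \ref{L-slow} with $\varepsilon$ such that
\[
e^{C_V\tau_1}\,\varepsilon\,\big(\gamma^{-1}+(1+K)\tau_1\big)\le\alpha/4 .
\]
Let $\alpha'\in(0,1)$ be a small number, to be chosen depending on $N$ and $\alpha$.

\smallskip
\noindent\textbf{Step 1}. \emph{Bounded times.} By Proposition \ref{P-inv}, there is $T>0$ such that the inviscid solution satisfies $|z(T)-z_{\rm red}(0)|+\|v(T)\|\le\alpha'/2$. The difference $w=f-f^0$ solves
\[
w_t=-(f^0+w)w_x-wf^0_x+2\partial^{-1}\Pi\big((2f^0_x+w_x)w_x\big)+\nu w_{xx}+\nu(f^0_{xx}-G).
\]
The standard energy estimate on $[0,T]$ gives
\[
\frac d{dt}\|w\|_{H^4}\le C_T\big(\|w\|_{H^4}+\|w\|_{H^4}^2+\nu\big).
\]
For small $\eta'$ and $\nu$, the solution therefore exists on $[0,T]$, and $\|w\|_{H^4}\le C_T(\eta'+\nu)$ there. The two moving frames differ by at most $C_T(\eta'+\nu)$ as well. Hence the viscous solution satisfies $|z(T)-z_{\rm red}(0)|+\|v(T)\|\le\alpha'$.

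\smallskip
\noindent\textbf{Step 2}. \emph{Times of order $1/\nu$.} As long as $\mu\in[m,1/m]$ and $T\le t\le T+\tau_1/\nu$, estimate \eqref{fast2} gives $\|v(t)\|\le\alpha'e^{-\gamma(t-T)}+K\nu$. By \eqref{R1},
\[
\int_T^t|\mathcal R|\le\varepsilon\big(\gamma^{-1}+(1+K)\tau_1\big).
\]
Gronwall's lemma yields
\[
|Z(t)-z_{\rm red}(\nu(t-T))|\le C_Ne^{C_V\tau_1}\alpha'+\alpha/4 .
\]
Recall that $|Z-z|\le C_N\|v\|$. For small $\alpha'$ and $\nu$, we obtain the desired bound with $\alpha/2$ in place of $\alpha$. In particular $\mu$ stays in the interior of $[m,1/m]$, which closes the argument.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
Shifting $x_0$ by a multiple of $2\pi$, we may assume $\theta_\infty\in I(\bar\theta)$. By Lemma \ref{L-basin}, there is $\tau_1$ with $|z_{\rm red}(\tau_1)-\bar z|\le\eta_1/2$. Apply Proposition \ref{P-track} with $\alpha=\eta_1/2$. The hypothesis of Proposition \ref{P-stab} then holds at $t_0=T+\tau_1/\nu$. The solution is bounded in $H^3$ on $[0,t_0]$, and $\nu t_0$ is bounded, both uniformly in $\nu$. Together with \eqref{back}, this gives $\|f(t)-f_\nu\|_{H^3}\le C'e^{-c\nu t}$ for all $t\ge0$.
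\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Here $h(\theta)=ke^{ik\theta}$. The stable phases are $\bar\theta=2\pi j/k$, with $\bar\mu=k$. Their intervals $I(\bar\theta)$ cover $\T$, except for the $k$ points where $\cos k\theta=-1$.

Let $f_\nu$ be the steady state associated with $\bar\theta=0$. The equation is invariant under $f(x)\mapsto-f(-x)$ and under translation by $2\pi/k$. By the uniqueness in Theorem \ref{T2} (i), $f_\nu$ is odd, and the states associated with the other stable phases are its translates.

Admissible data are dense among the mean-free functions of $H^4$. Translating $f_0$ translates $\theta_\infty(f_0)$ by the same amount. Hence the admissible data with $\cos k\theta_\infty\ne-1$ are also dense. We take for $\mathcal O$ the union of the open balls around these data provided by Theorem \ref{T2} (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CO} X. Chen and H. Okamoto, \emph{Global existence of solutions to the Proudman--Johnson equation}, Proc. Japan Acad. Ser. A 76 (2000).

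\bibitem{CFGLL} Z. Chen, M. Fei, C. Gao, Z. Lin and L. Liu, \emph{Viscous selection and bifurcation of steady Kolmogorov flows on nearly square tori}, arXiv:2612.41636.

\bibitem{CISY} S. Childress, G. R. Ierley, E. A. Spiegel and W. R. Young, \emph{Blow-up of unsteady two-dimensional Euler and Navier--Stokes solutions having stagnation-point form}, J. Fluid Mech. 203 (1989).

\bibitem{CPT} C. Collot, C. Prange and J. Tan, \emph{Stable self-similar singularity formation for infinite energy solutions of the incompressible porous medium equations}, arXiv:2507.17381.

\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{JSS} H. Jia, S. Stewart and V. \v Sver\'ak, \emph{On the De Gregorio modification of the Constantin--Lax--Majda model}, Arch. Ration. Mech. Anal. 231 (2019).

\bibitem{KMO} S.-C. Kim, T. Miyaji and H. Okamoto, \emph{Unimodal patterns appearing in the two-dimensional Navier--Stokes flows under general forcing at large Reynolds numbers}, Eur. J. Mech. B Fluids 65 (2017).

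\bibitem{KO10} S.-C. Kim and H. Okamoto, \emph{Vortices of large scale appearing in the 2D stationary Navier--Stokes equations at large Reynolds numbers}, Japan J. Indust. Appl. Math. 27 (2010).

\bibitem{KO13} S.-C. Kim and H. Okamoto, \emph{The generalized Proudman--Johnson equation at large Reynolds numbers}, IMA J. Appl. Math. 78 (2013).

\bibitem{KO14} S.-C. Kim and H. Okamoto, \emph{The generalized Proudman--Johnson equation and its singular perturbation problems}, Japan J. Indust. Appl. Math. 31 (2014).

\bibitem{KO15} S.-C. Kim and H. Okamoto, \emph{Unimodal patterns appearing in the Kolmogorov flows at large Reynolds numbers}, Nonlinearity 28 (2015).

\bibitem{LLR} Z. Lei, J. Liu and X. Ren, \emph{On the Constantin--Lax--Majda model with convection}, Comm. Math. Phys. 375 (2020).

\bibitem{MO} T. Miyaji and H. Okamoto, \emph{Existence proof of unimodal solutions of the Proudman--Johnson equation via interval analysis}, Japan J. Indust. Appl. Math. 36 (2019).

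\bibitem{PJ} I. Proudman and K. Johnson, \emph{Boundary-layer growth near a rear stagnation point}, J. Fluid Mech. 12 (1962).

\bibitem{SS} A. Sarria and R. Saxton, \emph{Blow-up of solutions to the generalized inviscid Proudman--Johnson equation}, J. Math. Fluid Mech. 15 (2013).

\end{thebibliography}

\end{document}
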